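\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex}{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bN}{{\boldsymbol N}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\hx}{\widehat{\boldsymbol x}}
\newcommand{\hN}{\widehat{\boldsymbol N}}
\newcommand{\hf}{\widehat f}
\newcommand{\ga}{{\mathfrak a}}
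\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\title{Branched W-congruences of discrete asymptotic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A discrete W--congruence consists of lines which join corresponding
points of two asymptotic lattices and touch both. Doliwa's theorem represents
such congruences by quadrilateral lattices in the Pl\"ucker quadric. We show
that it rests on a tacit genericity assumption, and we determine what holds
without it. Every elementary quadrilateral carries a projective invariant, its
multiplier, and planarity fails exactly at the branch faces, where the
multiplier is not $1$. Every non-degenerate asymptotic lattice has branched
W--congruences; they come from multivalued solutions of the discrete Moutard
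equation. A family of lines with skew neighbours is a W--congruence if and only
if it touches two non-degenerate asymptotic lattices, and an unbranched one if
and only if it touches three. We find all distributions of multipliers for
lattices in general position. For almost every lattice there are at most
$m+n+3$ branch faces in an $m\times n$ rectangle, and linear growth occurs.
The permutability theorem is extended to the branched case, where the fourth
lattice may be unique or may not exist.
\end{abstract}

\section{Introduction}

A congruence of lines in $\PP^3$ is called a W--congruence when the asymptotic
lines of its two focal surfaces correspond. The classical theory
\cite{Bianchi,Darboux} rests on three facts. The Pl\"ucker coordinates of the
lines satisfy a Laplace equation, the two surfaces are related by a Moutard
transformation, and any two such transformations permute.

Asymptotic lattices were introduced by Sauer \cite{Sauer}. Their Lelieuvre
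representation and the discrete Moutard transformation were developed in
\cite{KP,Nie,NS}. Doliwa \cite{Dol} defined a discrete W--congruence as a family
of common tangents joining corresponding points of two asymptotic lattices, and
gave discrete versions of the three facts. The congruence is a quadrilateral
lattice in the Pl\"ucker quadric \cite[Theorem~6]{Dol}, it comes from a Moutard
transformation \cite[Proposition~5]{Dol}, and two W--transforms of a lattice
have a one-parameter family of common W--transforms \cite[Theorem~9]{Dol}.
Versions of these statements appear in \cite{DNS,HS} for lattices with
non-planar elementary quadrilaterals.

Later work supplied the converse. Bobenko and Suris \cite{BS1,BS2} treated the
parallel case of the Lie quadric. They showed that a generic Ribaucour pair
envelops a quadrilateral lattice, and that such a lattice has a two-parameter
family of envelopes. This family was studied by R\"orig and Szewieczek
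\cite{RS}. Schr\"ocker \cite{Sch} took planarity in the Pl\"ucker quadric as
the definition of a W--congruence and constructed the nets carried by it. To our
knowledge, the pairs left out by the genericity assumption have not been
described.

These pairs cannot be excluded by a condition on the initial lattice. Every
non-degenerate asymptotic lattice has non-degenerate W--transforms whose
congruence is \emph{not} a quadrilateral lattice. Since planarity is a closed
condition, they are not limits of the known transforms either.

Our main results are Theorems~\ref{th:env}, \ref{th:exist}, \ref{th:sets} and
\ref{th:generic}. The Moutard transformation and permutability are treated in
Theorems~\ref{th:Moutard}, \ref{th:perm} and \ref{th:noperm}. In more detail:
\begin{itemize}
\item Each face of a W--congruence has a multiplier $\kappa$, and is planar in
the Pl\"ucker quadric exactly when $\kappa=1$. The other faces are called
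branch faces.
\item A branched W--congruence touches exactly two asymptotic lattices, and an
unbranched one touches infinitely many.
\item Over any asymptotic lattice one branch face and its multiplier can be
prescribed freely. This and the preceding statements hold in every ruled quadric
of dimension at least three, so they cover Ribaucour transformations too.
\item The multipliers are the monodromy of a multivalued solution of the Moutard
equation.
\item If the lattice is only required to be in general position, the sole
restriction on the multipliers is that no two branch faces share an edge.
\item For almost every lattice, the largest possible number of branch faces in
an $n\times n$ square lies between $n/2$ and $2n+3$.
\item Superposition is governed by one scalar equation, which may have a line of
solutions, one solution, or none.
\end{itemize}

Section~\ref{sec:prelim} recalls the necessary line geometry.
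Section~\ref{sec:W} classifies W--congruences by their envelopes and constructs
the branched ones. Section~\ref{sec:M} gives their Lelieuvre representation.
It is applied to the distribution of branch faces in Section~\ref{sec:sets} and
to permutability in Section~\ref{sec:perm}.

\section{Line geometry and isotropic congruences}
\label{sec:prelim}

Lattices are defined on $\ZZ^2$, or on a rectangle in it, and $T_1,T_2$ are the
unit shifts. Elementary squares are called \emph{faces}. The vertices of a face
are denoted by $v_0,v_1,v_2,v_3$ in counterclockwise order, and a subscript $i$
means the value at $v_i$. A vertex is even or odd according to the sum of its
coordinates.

\begin{Def}[\cite{Sauer}]
An \emph{asymptotic lattice} is a map $\bx$ to $\PP^3$ such that each point
$\bx(v)$ lies in one plane $\pi(v)$ with its nearest neighbours. We always
assume it to be \emph{non-degenerate}: no elementary quadrilateral is planar.
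\end{Def}

The lines joining neighbouring points are the \emph{asymptotic tangents}.
Lines of $\PP^3$ are the points of the Pl\"ucker quadric $\cQ_P\subset\PP^5$,
and two lines meet when their points are conjugate. The isotropic lines, that
is, the lines contained in $\cQ_P$, represent planar pencils.

More generally, let $V$ be a real vector space of dimension at least five with a
non-degenerate symmetric form $(\cdot,\cdot)$, whose quadric $\cQ\subset\PP(V)$
contains lines. A \emph{hyperboloid} is a section of $\cQ$ by a $\PP^3$ on which
the form has signature $(2,2)$. It has a parametrization $[1:s:t:st]$ by
$\PP^1\times\PP^1$. Its generators are $s=\text{const}$ and $t=\text{const}$,
and two of its points are conjugate exactly when they lie on a common generator.

\begin{Def}
A \emph{regular isotropic congruence} $f$ assigns an isotropic line to each
vertex so that, for every face $F$, the lines $f_0,f_2$ are distinct generators
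of one ruling of a hyperboloid $H(F)$, and $f_1,f_3$ are distinct generators of
the other. The points $p_{vw}=f(v)\cap f(w)$, for neighbours $v,w$, are its
\emph{focal points}.
\end{Def}

In $\cQ_P$ these are exactly the asymptotic lattices \cite[Theorem~3]{Dol}.
The line $f(v)$ is the pencil $(\bx(v),\pi(v))$, the focal points are the
asymptotic tangents, and regularity says that opposite sides of each
quadrilateral are skew. The hyperboloid $H(F)$ consists of the lines meeting
both diagonals
\[
d=\langle\bx_0,\bx_2\rangle,\qquad d'=\langle\bx_1,\bx_3\rangle .
\]

\begin{Def}\label{def:W}
Let $q$ be a lattice in $\cQ$ whose neighbouring points are not conjugate. An
\emph{envelope} of $q$ is a regular isotropic congruence $f$ with $q(v)\in f(v)$
for all $v$. Two envelopes $f,\hf$ form a \emph{W--pair} if $f(v)$ and $\hf(v)$
span a plane not contained in $\cQ$ for every $v$. In that case $q$ is a
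\emph{W--congruence} and $\hf$ is a \emph{W--transform} of $f$.
\end{Def}

Points $q(v)\in f(v)$ and $q(w)\in f(w)$ are non-conjugate exactly when both
differ from $p_{vw}$. In $\cQ_P$ we thus recover the definition of \cite{Dol},
with the proviso that no line $\langle\bx,\hx\rangle$ is an asymptotic tangent.
Equivalently, $\bx$ and $\hx$ form a lattice on $\ZZ^2\times\{0,1\}$ with planar
vertex stars and with no planar elementary quadrilateral.

Let $q(v),q(w)$ be non-conjugate, and let $\ell$ be an isotropic line through
$q(v)$. Exactly one isotropic line through $q(w)$ meets $\ell$, namely the one
through $\ell\cap q(w)^\perp$. We call it the \emph{transport} of $\ell$. For
any representatives $\gq(v),\gq(w)\in V$ it is the image of $\ell$ under the
reflection $\sigma_\ga$ along $\ga=\gq(v)-\gq(w)$, because $\sigma_\ga$
exchanges the two points and fixes $\ell\cap q(w)^\perp$. Hence an envelope is
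determined by one of its lines, and the W--pair condition has to be checked at
one vertex only.

The closing property below is known \cite[Theorem~3.37]{BS2}. Its proof by
commuting reflections is taken from \cite{RS}.

\begin{Lem}\label{lem:flat}
Let $q_0,\dots,q_3\in\cQ$ be distinct and coplanar, with consecutive points not
conjugate. Then transport around this quadrilateral is the identity. The four
lines obtained from a line $\ell_0\ni q_0$ form a regular face if no point of
$\ell_0$ is conjugate to both $q_1$ and $q_3$.
\end{Lem}
\begin{proof}
A line through two non-conjugate points of $\cQ$ contains no third one, so no
three $q_i$ are collinear. We can therefore normalize
$\gq_0-\gq_1+\gq_2-\gq_3=0$. Put $\ga=\gq_0-\gq_1=\gq_3-\gq_2$ and
$\gb=\gq_0-\gq_3=\gq_1-\gq_2$. The vectors $\gq_0$, $\gq_0-\ga$, $\gq_0-\gb$ and
$\gq_0-\ga-\gb$ are null, so $(\ga,\gb)=0$ and $(\sigma_\gb\sigma_\ga)^2=1$.

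The intersection points of consecutive lines satisfy
$\gp_{23}=\sigma_\gb\gp_{01}$, hence
\[
(\gp_{01},\gp_{23})=-2(\gp_{01},\gq_3)^2/(\gb,\gb)\neq0 .
\]
Likewise $(\gp_{03},\gp_{12})\ne0$. All other products of these four vectors
vanish, so they span a space of signature $(2,2)$.
\end{proof}

\section{Discrete W-congruences and their envelopes}
\label{sec:W}

Let $f,\hf$ be a W--pair. The points $q_i$ of a face $F$ lie on both $H(F)$ and
$\widehat H(F)$. If these hyperboloids differ, the points lie in two different
three-dimensional spaces and are coplanar. This is the generic case of
\cite{Dol,BS1}. We call $F$ \emph{singular} if $H(F)=\widehat H(F)$.

On a singular face, $f_i$ and $\hf_i$ are the two generators through $q_i$.
Choose the coordinates so that $f_0$ is a line $s=\text{const}$, and write
$q_i=(s_i,t_i)$. Regularity of $f$ gives $s_0\ne s_2$ and $t_1\ne t_3$.
Regularity of $\hf$ gives $t_0\ne t_2$ and $s_1\ne s_3$. Neighbouring points are
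not conjugate, so the four $s_i$ are distinct, and so are the four $t_i$.

\begin{Def}
The \emph{multiplier} of a singular face is
\begin{equation}\label{eq:kappa}
\kappa(F)=\frac{\crr(t)}{\crr(s)},\qquad
\crr(s)=\frac{(s_0-s_1)(s_2-s_3)}{(s_1-s_2)(s_3-s_0)} .
\end{equation}
For other faces $\kappa(F)=1$. A face with $\kappa(F)\ne1$ is a
\emph{branch face}.
\end{Def}

A cyclic shift of the labels exchanges $s$ and $t$ and inverts both
cross-ratios, so it preserves $\kappa$. A plane section of a hyperboloid is
either a pair of generators, which contains at most two of the $q_i$, or the
graph of a projectivity $s\mapsto t$. Every such graph is a plane section.
This proves the following.

\begin{Prop}\label{prop:planar}
A face of a W--congruence is planar if and only if its multiplier is $1$.
\end{Prop}

In $\cQ_P$ a face is singular when $\hx_1,\hx_3\in d$ and $\hx_0,\hx_2\in d'$.
Then $s_i$ and $t_i$ are the points in which the line $q_i$ meets $d$ and $d'$.

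\begin{Ex}
Take
\begin{align*}
\bx_0&=(0,0,0),&\bx_1&=(0,0,1),&\bx_2&=(1,0,0),&\bx_3&=(0,1,1),\\
\hx_0&=(0,2,1),&\hx_1&=(2,0,0),&\hx_2&=(0,4,1),&\hx_3&=(3,0,0).
\end{align*}
All eight stars of this cube are planar, and none of its six faces is. Here
$s=(0,2,1,3)$, $t=(2,0,4,1)$ and $\kappa=9/8$. The matrix with rows
$(1,s_i,t_i,s_it_i)$ has determinant $2$, so the four common tangents do not lie
in a regulus.
\end{Ex}

\begin{Th}\label{th:env}
Let $q:\ZZ^2\to\cQ$ have non-conjugate neighbouring points.
\begin{enumerate}
\item[(a)] $q$ is a W--congruence if and only if it has at least two envelopes.
\item[(b)] $q$ is a quadrilateral lattice, with four distinct points on each
face, if and only if it has at least three envelopes. It then has infinitely
many.
\end{enumerate}
In particular, $q$ is a branched W--congruence if and only if it has exactly two
envelopes.
\end{Th}
\begin{proof}
If an envelope exists, then $q_0\ne q_2$ and $q_1\ne q_3$ on each face, because
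opposite lines are disjoint. So we may assume this throughout.

Suppose that a face $F$ is not planar. For every envelope, $H(F)$ is then the
section of $\cQ$ by the span of the $q_i$, and $f_0$ is one of its two
generators through $q_0$. There are thus at most two envelopes. If there are
two, their lines at $v_0$ span a tangent plane of $H(F)$, so they form a
W--pair.

Suppose that all faces are planar. The isotropic lines through one point $q(v)$
form a non-empty smooth quadric $S\subset\PP(q(v)^\perp/q(v))$ of positive
dimension. By Lemma~\ref{lem:flat} each of them can be transported consistently
over $\ZZ^2$. The result is regular at a given face unless $\ell_0$ is
orthogonal to
\[
(\gq_0,\gq_3)\gq_1-(\gq_0,\gq_1)\gq_3 ,
\]
which is a non-zero vector of $q_0^\perp/q_0$. Transport is induced by
isometries, so each face excludes one hyperplane section of $S$. Countably many
such sections have measure zero in $S$, and there are infinitely many envelopes.
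Given one of them, the W--pair condition excludes one more hyperplane section.
Hence $q$ is a W--congruence.
\end{proof}

We now show that the branched case occurs over every $f$. Fix for each vertex a
finite set $E(v)\subset f(v)$ containing the four focal points. A W--transform
of $f$ on a rectangle is \emph{admissible} if $q(v)\notin E(v)$ at all its
vertices.

\begin{Lem}\label{lem:ext}
An admissible W--transform on a rectangle extends admissibly to an adjacent row
or column without new branch faces. At one new vertex $w$ the point
$q(w)\in f(w)$ can be chosen freely, with finitely many exceptions, and it
determines the extension.
\end{Lem}
\begin{proof}
Consider a new face with old edge $v_0v_1$. The line $\langle q_0,q_1\rangle$
meets $\cQ$ only in $q_0$ and $q_1$, so it is skew to $f_2$ and $f_3$. The planes
through it in the span of $H(F)$ define a projectivity $f_3\to f_2$, and the
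face is planar exactly when $q_3\mapsto q_2$. All new points are therefore
projective images of $q(w)$. They avoid the sets $E$ for all but finitely many
choices.

Extend $\hf$ by transport, which is consistent by Lemma~\ref{lem:flat}. The new
face is regular for $\hf$ if $\widehat p_{01}$ is not conjugate to $q_3$. Now
$\widehat p_{01}$ is not conjugate to $p_{03}$, since otherwise
$f_0=\langle q_0,p_{03}\rangle$ and $\hf_0=\langle q_0,\widehat p_{01}\rangle$
would span a plane in $\cQ$. So $\widehat p_{01}$ is conjugate to just one point
of $f_3$, and each new face excludes one more choice.
\end{proof}

\begin{Th}\label{th:exist}
For every regular isotropic congruence $f$ on $\ZZ^2$, every face $F$ and every
real $\kappa\ne0,1$, there is an admissible W--transform of $f$ whose only branch
face is $F$, with multiplier $\kappa$.
\end{Th}
\begin{proof}
Choose coordinates on $H(F)$ in which $f_0,f_1,f_2,f_3$ are $s=0$, $t=0$,
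$s=\infty$, $t=\infty$. Put
\[
q_0=(0,t_0),\quad q_1=(s_1,0),\quad q_2=(\infty,t_2),\quad q_3=(s_3,\infty),
\]
with $s_1/s_3=z$ and $t_0/t_2=\kappa z$ for some $z\notin\{0,1,1/\kappa\}$.
The numbers $s_3$ and $t_2$ remain free, and we choose them so that
$q_i\notin E(v_i)$. Let $\hf_i$ be the second generator through $q_i$. This is
a W--transform on $F$ with $\crr(s)=z$ and $\crr(t)=\kappa z$.
Lemma~\ref{lem:ext} extends it to an increasing sequence of rectangles which
exhausts $\ZZ^2$.
\end{proof}

\begin{Rem}
For signature $(4,2)$, isotropic congruences are the principal contact element
nets of \cite{BS1}, and W--pairs are Ribaucour pairs. So every regular net of
this kind has Ribaucour transforms whose enveloped spheres do not form an
R--congruence in the sense of \cite{BS1,RS}.
\end{Rem}

\section{The branched Moutard transformation}
\label{sec:M}

From now on $\cQ=\cQ_P$ and the lattices lie in $\RR^3$. Any countable
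configuration can be brought there by a choice of the plane at infinity.

We use the Lelieuvre formulas \cite{KP,Nie} in the symmetric form
\begin{equation}\label{eq:Lel}
\bx(w)-\bx(v)=\bN(w)\times\bN(v)\qquad\text{for neighbours }v,w .
\end{equation}
The convention of \cite{Dol} results from changing the sign of $\bN$ in every
second row. We need \eqref{eq:Lel} on $\ZZ^2\times\{0,1\}^k$, and we recall its
proof to show that it requires no assumption on the cubes.

For arbitrary normals $\bn$ the edges are $\alpha_{vw}\,\bn(w)\times\bn(v)$ with
$\alpha_{vw}=\alpha_{wv}\ne0$. On a non-planar face any three normals are
independent. Taking scalar products of the closing condition with $\bn_0$ and
$\bn_2$ gives $\alpha_{01}\alpha_{23}=\alpha_{12}\alpha_{30}$. The graph is
bipartite and its cycles are generated by faces, so $\alpha_{vw}=c(v)c(w)$, and
$\bN=c\,\bn$ satisfies \eqref{eq:Lel}. The closing condition becomes
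$(\bN_2-\bN_0)\times(\bN_3-\bN_1)=0$, which is the Moutard equation
\begin{equation}\label{eq:Mou}
\bN_2-\bN_0=a\,(\bN_3-\bN_1),\qquad a\ne0 .
\end{equation}
Conversely, a solution of \eqref{eq:Mou} defines an asymptotic lattice if it is
\emph{non-degenerate}, meaning that any three normals of a face are independent.

For a W--pair, \eqref{eq:Lel} and \eqref{eq:Mou} between the two layers read
\begin{gather}
\hx=\bx+\hN\times\bN,\label{eq:hx}\\
\hN(v)-\bN(w)=\rho_{vw}\bigl(\hN(w)-\bN(v)\bigr),\qquad
\rho_{wv}=1/\rho_{vw}.\label{eq:rho}
\end{gather}

\begin{Rem}
The line $q(w)$ has direction $(\rho_{vw}\bN(v)+\hN(v))\times\bN(w)$. Given the
data at $v$, the number $\rho_{vw}$ is thus a projective coordinate on $f(w)$,
and can serve as the free parameter in Lemma~\ref{lem:ext}. Only the value $0$
sends $\hx(w)$ to infinity. So Lemma~\ref{lem:ext} and Theorem~\ref{th:exist}
also hold with $\hx$ in $\RR^3$.
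\end{Rem}

Define
\[
(\bP,\bR)=(\bN,\hN)\ \text{at even vertices},\qquad
(\bP,\bR)=(\hN,\bN)\ \text{at odd vertices}.
\]
Equation \eqref{eq:rho} says that corresponding edges of $\bP$ and $\bR$ are
parallel. The Moutard equations of $\bN$ and $\hN$ say that
\begin{equation}\label{eq:dual}
\bP_2-\bP_0\parallel\bR_3-\bR_1,\qquad \bR_2-\bR_0\parallel\bP_3-\bP_1 .
\end{equation}
All these edges and diagonals are non-zero. These are the conditions which
define dual Koenigs nets \cite{BS3}, except that a quadrilateral may now collapse
into a line. Below, collinearity of normals refers to them as points of $\RR^3$.

\begin{Lem}\label{lem:sing}
For a face of a W--pair the following are equivalent:
\emph{(i)} the face is singular; \emph{(ii)} $\hN_0,\bN_1,\bN_3$ are collinear;
\emph{(iii)} the four $\bP_i$ are collinear and so are the four $\bR_i$.
In this case, if $v_0$ is even,
\begin{equation}\label{eq:kPR}
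\kappa=\crr(\bR)/\crr(\bP).
\end{equation}
On a non-singular face the $\bP_i$ are coplanar and no three are collinear.
\end{Lem}
\begin{proof}
Assume (i). Since $\hx_0\in d'$, formulas \eqref{eq:Lel} and \eqref{eq:hx} give
$\hN_0=(1-c)\bN_1+c\bN_3+c'\bN_0$. The line $d$ lies in $\widehat\pi_0$, $\pi_1$
and $\pi_3$, and is transversal to $\pi_0$. The scalar product with its direction
gives $c'=0$, which is (ii).

Assume (ii). Then the two edges at $v_0$ and the diagonal $\bN_2-\bN_0$ are
parallel to $\bN_3-\bN_1$. So $\bN_0,\hN_1,\bN_2,\hN_3$ are collinear, and (iii)
follows from the parallelism of edges.

Assume (iii). The affine map $\bn\mapsto\bx_0+\bn\times\bN_0$ sends
$\hN_0,\bN_1,\hN_2,\bN_3$ to $\hx_0,\bx_1,\hx_2,\bx_3$. For $\hN_2$ this uses
$(\hN_2-\bN_1)\times(\bN_2-\bN_0)=0$. Hence $\hx_0,\hx_2\in d'$, and the
cross-ratio of these four normals is $\crr(t)$. The same argument at $v_1$ gives
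$\hx_1,\hx_3\in d$ and $\crr(s)$. This proves (i) and \eqref{eq:kPR}.

Finally, if three $\bP_i$ are collinear, so are the corresponding $\bR_i$, and
(ii) holds at the middle vertex. Coplanarity follows from \eqref{eq:dual}.
\end{proof}

\begin{Th}\label{th:Moutard}
The W--transforms of $\bx$ are exactly the lattices \eqref{eq:hx} given by those
solutions of \eqref{eq:rho} which are non-degenerate on $\ZZ^2\times\{0,1\}$.
On every face
\begin{equation}\label{eq:hol}
\rho_{01}\rho_{12}\rho_{23}\rho_{30}=\kappa .
\end{equation}
Thus $\rho_{vw}=\Theta(w)/\Theta(v)$ for a multivalued function $\Theta$, which
is multiplied by $\kappa(F)$ after a circuit around $F$. It satisfies the Moutard
equation of $\bN$ on all faces other than branch faces, and
\begin{equation}\label{eq:MT}
\Theta(w)\hN(w)-\Theta(v)\hN(v)=\Theta(w)\bN(v)-\Theta(v)\bN(w).
\end{equation}
This is an ordinary Moutard transformation if and only if there are no branch
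faces.
\end{Th}
\begin{proof}
We have derived \eqref{eq:hx} and \eqref{eq:rho} for a W--pair. Conversely, they
give $\hx(w)-\hx(v)=\hN(w)\times\hN(v)$. So \eqref{eq:Lel} holds on
$\ZZ^2\times\{0,1\}$, and we have a W--pair.

On a face put $\Theta_0=1$ and $\Theta_{i+1}=\rho_{i,i+1}\Theta_i$, so that
$h=\Theta_4$ is the product in \eqref{eq:hol}. Equation \eqref{eq:rho} takes the
form \eqref{eq:MT}. Summing it over the four edges and using \eqref{eq:Mou}, we
get
\begin{equation}\label{eq:key}
(h-1)(\hN_0-\bN_3)=
\bigl[a(\Theta_3-\Theta_1)-(\Theta_2-\Theta_0)\bigr](\bN_3-\bN_1).
\end{equation}
On a non-singular face the two vectors are independent by
Lemma~\ref{lem:sing}, so $h=1=\kappa$. On a singular face with $v_0$ even,
\[
h=\frac{\bR_0-\bR_1}{\bP_1-\bP_0}\cdot\frac{\bP_1-\bP_2}{\bR_2-\bR_1}\cdot
\frac{\bR_2-\bR_3}{\bP_3-\bP_2}\cdot\frac{\bP_3-\bP_0}{\bR_0-\bR_3}
=\frac{\crr(\bR)}{\crr(\bP)}=\kappa .
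\]
Whenever $h=1$ the bracket in \eqref{eq:key} vanishes, and this is the Moutard
equation for $\Theta$.
\end{proof}

\begin{Rem}
The proof of \cite[Proposition~5]{Dol} obtains $h=1$ by comparing coefficients
of $\hN$, $T_1\bN$ and $T_2\bN$. The independence of these vectors is the tacit
assumption, and it fails on singular faces. Under that assumption there are no
branch faces, and the conclusions of \cite{Dol} hold.
\end{Rem}

\section{Distribution of branch faces}
\label{sec:sets}

We say that $\bx$ is \emph{in general position} if no three nearest neighbours
of a vertex are collinear.

\begin{Lem}\label{lem:adj}
If $\bx$ is in general position, no two singular faces share an edge.
\end{Lem}
\begin{proof}
The hyperboloid of a singular face with edge $v_0v_1$ is cut out by the span of
$f_0$, $\hf_0$ and $q_1$. Two such faces would have the same hyperboloid, hence
the same diagonals. The diagonal through $\bx_1$ would contain three neighbours
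of $\bx_0$.
\end{proof}

There is no other restriction.

\begin{Th}\label{th:sets}
A function $\kappa$ from the faces of $\ZZ^2$ to $\RR\setminus\{0\}$ is the
multiplier of a W--pair with $\bx$ in general position if and only if no two
faces of $\Sigma=\{F:\kappa(F)\ne1\}$ share an edge.
\end{Th}
\begin{proof}
Necessity is Lemma~\ref{lem:adj}. For sufficiency we construct
$\bP,\bR:\ZZ^2\to\RR^2$, with non-zero parallel corresponding edges, such that:
\begin{enumerate}
\item[(A)] on each face of $\Sigma$ both quadruples consist of distinct collinear
points and satisfy \eqref{eq:kPR};
\item[(B)] on every other face \eqref{eq:dual} holds and no three $\bP_i$ are
collinear;
\item[(C)] consecutive horizontal edges are not parallel, and neither are
diagonals of $\bP$ taken from two faces with a common edge.
\end{enumerate}
Start from one row of vertices satisfying (C), and add whole rows alternately
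above and below.

To add a row, first fix at each vertex $v$ of the last row a direction $\bg_v$
for the new edge. At most one new face at $v$ belongs to $\Sigma$. If there is
one, take the direction of its old edge. Otherwise take any direction different
from both horizontal edges at $v$. The new edges of $\bP$ and $\bR$ will be
$\alpha_v\bg_v$ and $\beta_v\bg_v$.

Consider a new face whose old edges are $\be$ in $\bP$ and $b\be$ in $\bR$. Let
$(\bg,\alpha,\beta)$ and $(\bg',\alpha',\beta')$ be the data at the initial and
final points of that edge. If the face is not in $\Sigma$, then neither $\bg$ nor
$\bg'$ is parallel to $\be$, by (C). After rescaling, $\bg'=\bg+\gamma\be$, and
\eqref{eq:dual} becomes
\begin{equation}\label{eq:step}
\frac1{\alpha'}=-\gamma-\frac b\beta,\qquad
\frac b{\beta'}=-\gamma-\frac1\alpha .
\end{equation}
If the face is in $\Sigma$, prescribe the cross-ratios of $\bP$ and $\bR$,
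different from $0$ and $1$ and with the quotient required by \eqref{eq:kPR}.
For $\bg=\bg'=\be$, the condition that the cross-ratio of $\bP$, read from the
old edge, equals $z$ is $\alpha'=(1-\alpha)/(z\alpha-1)$. The condition for
$\bR$ has the same form in $\beta/b$ and $\beta'/b$.

In both cases $(\alpha,\beta)\mapsto(\alpha',\beta')$ is an automorphism of
$\PP^1\times\PP^1$. The new row thus depends on one point of
$\PP^1\times\PP^1$, and any pair $(\alpha_v,\beta_v)$ can serve as its
coordinates. Conditions (A) and (B) hold when all $\alpha_v,\beta_v$ are finite
and non-zero.

Each requirement of (C) fails only on a proper algebraic subset. Indeed, let
$\alpha_v,\beta_v\to0$. In each of the two new faces at $v$, the directions of
the diagonals and of the new horizontal edge tend to that of the old edge. The
two old edges are not parallel, so the requirements between these faces can be
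met. Next compare a new face with the adjacent old one. If the new face is not
in $\Sigma$, its diagonals have the non-constant directions $\alpha\bg-\be$ and
$\beta\bg-b\be$. If it is in $\Sigma$, the old face is not, and the diagonals of
the old face are not parallel to $\be$ by (B). There are countably many
requirements, so all can be met together.

Now use $(\bP,1)$ and $(\bR+\bc,1)$ in $\RR^3$ to define $\bN$ and $\hN$. Each
face of $\ZZ^2\times\{0,1\}$ has two non-zero parallel diagonals, one from $\bP$
and one from $\bR+\bc$. For $\bc\in\RR^2$ outside countably many lines they lie
on different lines, so the normals are non-degenerate.
Theorem~\ref{th:Moutard} gives a W--pair, and its multiplier is $\kappa$ by
Lemma~\ref{lem:sing}. By (C), the normals at any three neighbours of $v$ have
two independent differences. These lie in $\RR^2\times\{0\}$, so their vector
products with $\bN(v)$ are independent. Hence $\bx$ is in general position.
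\end{proof}

The densest pattern is a chessboard. It forces a special geometry, which
involves the Laplace transformation of \cite{DolT}. The even vertices of $\bx$
form a quadrilateral lattice, whose faces lie in the odd tangent planes, and the
same holds with the parities exchanged.

\begin{Prop}\label{prop:chess}
Let $\bx$ be in general position, and let all faces of one chessboard colour be
singular. Then the asymptotic tangents of $\bx$ belong to one linear complex,
and $\hx$ consists of Laplace transforms of the even and odd sublattices of
$\bx$.
\end{Prop}
\begin{proof}
The point $\hx(v)$ lies on a diagonal of each of the two singular faces at $v$.
These diagonals are opposite sides of the quadrilateral formed by the neighbours
of $\bx(v)$, so $\hx(v)$ is a Laplace point of it.

The four edges of $\bP$ at $v$ lie on two lines. Hence the two other faces at
$v$, which are non-singular, span the same plane. It follows that all of $\bP$
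lies in one plane and $\bR$ in a parallel one, say $\bn\cdot\bP=p$ and
$\bn\cdot\bR=r$. For an edge with $v$ even and $w$ odd, \eqref{eq:Lel} gives
\[
\bn\times\bx(w)-p\bN(w)=\bn\times\bx(v)-r\bN(v).
\]
Both sides therefore equal a constant vector $\bc$. The scalar product with the
edge gives $\bn\cdot(\bx(v)\times\bx(w))=\bc\cdot(\bx(w)-\bx(v))$, which is a
non-trivial linear equation in the Pl\"ucker coordinates.
\end{proof}

The definitions, Theorem~\ref{th:Moutard} and Lemma~\ref{lem:adj} apply without
change to lattices on $\ZZ^M$. Reversing the orientation of a face inverts its
multiplier. By \eqref{eq:hol}, the product of the multipliers over the boundary
of a cube is $1$. If one face of the cube is a branch face, then by
Lemma~\ref{lem:adj} the four adjacent ones are not. We obtain:

\begin{Cor}
For a W--pair on $\ZZ^M$ with $\bx$ in general position, the multiplier of a
face parallel to the $ij$-plane depends only on its coordinates $n_i,n_j$. The
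congruence is a quadrilateral lattice as soon as its restrictions to the
coordinate planes through one vertex are.
\end{Cor}

For a typical lattice, branch faces are much rarer than
Theorem~\ref{th:sets} allows. Let $B$ be a rectangle of $m\times n$ faces, and
let $K(B)$ be the field generated over $\QQ$ by the coordinates of $\bN$ on $B$.
By \eqref{eq:Mou}, a new row of normals is determined by any one of them and by
the new coefficients $a$. Hence
\begin{equation}\label{eq:trdeg}
\operatorname{trdeg}K(B)\le mn+3(m+n+1).
\end{equation}
We call $\bx$ \emph{generic} if, for some choice of $\bN$, equality holds for all
$B$. Equality passes to subrectangles. It therefore holds whenever the
coefficients $a$ and the coordinates of the normals on the two axes are
algebraically independent, which is the case for almost all Cauchy data. A
generic lattice has the following property:
\begin{enumerate}
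\item[(G)] the coordinates of any normal in a row or column adjacent to $B$ are
algebraically independent over $K(B)$.
\end{enumerate}

\begin{Th}\label{th:generic}
Let $\bx$ be a generic asymptotic lattice on $\ZZ^2$.
\begin{enumerate}
\item[(a)] Every W--transform of $\bx$ has at most $m+n+3$ singular faces, and
so at most that many branch faces, in each $m\times n$ rectangle.
\item[(b)] For every $n$, some W--transform of $\bx$ has $\lceil n/2\rceil$
branch faces in the square $[0,n]^2$.
\end{enumerate}
\end{Th}
\begin{proof}
(a) Equality in \eqref{eq:trdeg} for a $2\times2$ square shows that the normals
$\bN(w)$ at the four neighbours of a vertex $v$ are affinely independent. The
edges of $\bP$ at $v$ are parallel to $\bN(w)-\hN(v)$, so they span $\RR^3$.
Suppose a face at $v$ is singular. Then two of these edges are parallel, and the
three resulting directions are independent. So the other faces at $v$ are
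non-singular, and the two adjacent to the singular one span different planes.
In particular, singular faces have no common vertices.

Let the rectangle contain $k$ singular faces. We bound the transcendence degree
of the field generated by $\bP$ and $\bR$, adjoining their values in order of
increasing $n_1+n_2$. The contributions are at most:
\begin{itemize}
\item $6$ for the lower left corner of the rectangle;
\item $4$ for each other vertex of its bottom or left side, since the two new
edges are parallel;
\item $1$ for the upper right vertex of a non-singular face, since $\bP$ lies on
a known line by \eqref{eq:dual}, and $\bR$ is then determined by the directions
of two edges;
\item $2$ for the upper right vertex of a singular face.
\end{itemize}
Their sum is $6+4(m+n)+mn+k$.

Let $v$ be the lower left vertex of a singular face. We claim that $T_1v$ and
$T_2v$ together contribute $2$ less than was counted. If one of them lies on the
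bottom or left side, adjoin it after the other. Its values of $\bP$ and $\bR$
then lie on known lines, and it contributes at most $2$ instead of $4$.

Otherwise $T_1v$ and $T_2v$ are the upper right vertices of two non-singular
faces at $v$. The planes of $\bP$ on these faces are different and are
determined by earlier vertices. Their intersection is the line of the singular
face. It meets each of the two known diagonal lines in a single point, so both
vertices contribute $0$ instead of $1$. This proves the claim.

The pairs $\{T_1v,T_2v\}$ of different singular faces are disjoint, and the field
contains $K(B)$. Therefore
\[
mn+3(m+n+1)\le 6+4(m+n)+mn-k ,
\]
which is (a).

(b) Let $S_j=[0,2j+1]^2$. We construct a W--transform on $S_j$, with $\hN$
defined over $K(S_j)$, which is branched at the faces with lower left vertices
$(2i,2i)$, $0\le i\le j$. Take $E(v)$ to be the set of focal points.
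Admissibility then means $\det(\hN(v),\bN(v),\bN(w))\ne0$ for all neighbours
$w$ of $v$. For $w\notin S_j$ this follows from (G). So Lemma~\ref{lem:ext}
extends the transform to $\ZZ^2$, which will prove (b).

On $S_0$ take for $\hN_0,\hN_2$ rational affine combinations of $\bN_1,\bN_3$,
and for $\hN_1,\hN_3$ rational affine combinations of $\bN_0,\bN_2$, with all
points distinct and $\kappa\ne1$. These normals are non-degenerate, because they
lie on two parallel lines whose plane misses the origin.

Given the transform on $S_j$, let $u$ be the upper right corner of $S_j$, and put
$u'=T_1u$ and $w=T_2u'$. Let $B=[0,2j+2]^2$. Let $B_1$ and $B_2$ be $B$ with the
next column and the next row added, respectively. Two applications of
Lemma~\ref{lem:ext} extend the transform to $B$. The result depends rationally,
over $K(B)$, on $\rho=\rho_{uu'}$ and $\rho'=\rho_{u'w}$. By \eqref{eq:rho},
\[
\hN(w)=\bN(u')+\frac{\bN(u)-\bN(w)}{\rho'}+\frac{\hN(u)-\bN(u')}{\rho\rho'} .
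\]
The two numerators are independent by (G). So this formula is a birational
parametrization of a plane $\Pi$ defined over $K(B)$.

Choose $\rho,\rho'$ so that $\hN(w)$ is the intersection of $\Pi$ with the line
through $\bN(T_1w)$ and $\bN(T_2w)$. By (G) this is a generic point of $\Pi$ over
$K(B_1)$, and also over $K(B_2)$. Hence $\rho,\rho'\in K(S_{j+1})$ are
algebraically independent over each of these two fields. Non-degeneracy on $B$,
and admissibility towards the right and the top, require certain rational
functions of $\rho,\rho'$ over one of these fields to be non-zero. By
Lemma~\ref{lem:ext} these functions do not vanish identically, so the conditions
hold. Admissibility towards the left and the bottom follows from (G) for
$S_{j+1}$.

Extend the transform to $B_1$ and to $B_2$, with rational values of
$\rho_{w,T_1w}$ and $\rho_{w,T_2w}$. By \eqref{eq:rho}, the points $\hN(T_1w)$
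and $\hN(T_2w)$ lie on the line through $\bN(w)$ and $\bN(T_1T_2w)$. We choose
the values so that these four points are distinct. Finally, let $\hN(T_1T_2w)$
be a rational affine combination of $\bN(T_1w)$ and $\bN(T_2w)$. For all but
finitely many choices the last face is non-degenerate and has $\kappa\ne1$.
\end{proof}

\section{Permutability theorems}
\label{sec:perm}

Let $\bx^1,\bx^2$ be W--transforms of $\bx$, with data $\bN^i,\rho^i,\kappa^i$
and with $q^1(v)\ne q^2(v)$ for all $v$. Upper indices are labels here. A
\emph{Bianchi lattice} is a common W--transform $\bx^{12}$ of $\bx^1$ and
$\bx^2$ which differs from $\bx$ at every vertex, as do the lattices given by the
superposition formula of \cite{Dol}. An edge $vw$ is \emph{ordinary} if
$\bN(w),\bN^1(v),\bN^2(v)$ are not collinear. This holds, for instance, if
$\bx(w),\bx^1(v),\bx^2(v)$ are not collinear.

\begin{Th}[Superposition of branched transformations]\label{th:perm}
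Every Bianchi lattice has the form
\begin{equation}\label{eq:sup}
\bx^{12}=\bx+\frac1\xi\,\bN^2\times\bN^1,\qquad
\bN^{12}=\bN+\frac1\xi\,(\bN^2-\bN^1),
\end{equation}
where, on each ordinary edge,
\begin{equation}\label{eq:xi}
\rho^1_{vw}\rho^2_{vw}\,\xi(w)-\xi(v)=\rho^1_{vw}-\rho^2_{vw}.
\end{equation}
Conversely, a nowhere vanishing solution of \eqref{eq:xi} on all edges gives a
Bianchi lattice whenever the resulting normals are non-degenerate. For this
system on all edges:
\begin{enumerate}
\item[(a)] if $\kappa^1\kappa^2\equiv1$, there is either a one-parameter family
of solutions or none, and the family exists if there are no branch faces;
\item[(b)] if $\kappa^1\kappa^2\ne1$ on some face, there is at most one solution,
and exactly one if neither congruence is branched at any other face.
\end{enumerate}
\end{Th}
\begin{proof}
The points $\bx,\bx^1,\bx^2$ span $\pi$. If $\bx^{12}$ lay in $\pi$, it would lie
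on both lines $\pi\cap\pi^1$ and $\pi\cap\pi^2$, and so it would equal $\bx$.
Hence the four lattices form a lattice on $\ZZ^2\times\{0,1\}^2$ with planar
stars and no planar faces. Equations \eqref{eq:Lel} and \eqref{eq:Mou} for it
give \eqref{eq:sup}.

For an edge $vw$ put $\be^i=\bN^i(w)-\bN(v)$, so that
$\bN^i(v)-\bN(w)=\rho^i\be^i$. Formula \eqref{eq:sup} gives
\begin{align*}
\xi(v)\bigl(\bN^{12}(v)-\bN^1(w)\bigr)
 &=\rho^2\be^2-\bigl(\xi(v)+\rho^1\bigr)\be^1,\\
\rho^2\xi(w)\bigl(\bN^{12}(w)-\bN^1(v)\bigr)
 &=\rho^2\be^2-\bigl(\rho^1\rho^2\xi(w)+\rho^2\bigr)\be^1 .
\end{align*}
Equation \eqref{eq:rho} for the pair $\bx^1,\bx^{12}$ says that these vectors are
parallel. On an ordinary edge $\be^1$ and $\be^2$ are independent, so this forces
\eqref{eq:xi}. On any edge, \eqref{eq:xi} makes the two vectors equal. Exchanging
the labels and replacing $\xi$ by $-\xi$ preserves \eqref{eq:sup} and
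\eqref{eq:xi}, which settles the pair $\bx^2,\bx^{12}$.

Equation \eqref{eq:xi} transports $\xi$ along edges by affine maps. By
\eqref{eq:hol}, the map around a face has linear part $1/(\kappa^1\kappa^2)$.
This gives the alternative in (a) and the uniqueness in (b). On a face with
$\kappa^1=\kappa^2=1$ put $\Xi=\Theta^1\Theta^2\xi$. Then \eqref{eq:xi} becomes
the equation of \cite{Dol},
\[
\Xi(w)-\Xi(v)=\Theta^1(w)\Theta^2(v)-\Theta^1(v)\Theta^2(w).
\]
The sum of its right-hand side around the face is
\[
(\Theta^1_3-\Theta^1_1)(\Theta^2_2-\Theta^2_0)
-(\Theta^1_2-\Theta^1_0)(\Theta^2_3-\Theta^2_1),
\]
which vanishes by the Moutard equation. So transport around such a face is the
identity. This gives existence in (a). In (b), all holonomy is generated by the
one branch face, and its unique fixed point gives the solution.
\end{proof}

\begin{Rem}
A unique Bianchi lattice does occur. Let $\bx,\bx^1$ be any branched W--pair,
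and let $\bx^2,\bx^{12}$ be its image under a null polarity. The pole of
$\pi(v)$ lies in $\pi(v)$ and can be any point of it, and the polar plane of
$\bx(v)$ contains $\bx(v)$. The same holds for $\bx^1$. So for almost every
polarity $\bx^2$ is an unbranched W--transform of $\bx$, all edges are ordinary,
and $\bx^{12}$ is a Bianchi lattice. By (b) it is the only one.
\end{Rem}

\begin{Th}[Failure of permutability]\label{th:noperm}
Every asymptotic lattice in general position has two W--transforms, each with a
single branch face, for which there is no Bianchi lattice.
\end{Th}
\begin{proof}
Let $w_1,\dots,w_4$ be the neighbours of a vertex $o$ in cyclic order. Let $F$ be
the face at $o$ containing $w_1,w_2$, and $F'$ the one containing $w_3,w_4$. By
Theorem~\ref{th:exist} construct $\bx^1$, branched only at $F$. Then add $q^1(v)$
to $E(v)$ and construct $\bx^2$, branched only at $F'$.

The diagonals $\langle\bx(w_1),\bx(w_2)\rangle$ and
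$\langle\bx(w_3),\bx(w_4)\rangle$ are different, and we choose $\bx^1(o)$ and
$\bx^2(o)$ away from their intersection. Then each of $F,F'$ is singular for
exactly one of the two pairs. By Lemma~\ref{lem:sing}(ii), all edges of $F$ and
$F'$ are ordinary.

On $F$ the function $\Theta^2$ solves the Moutard equation, so
$\Theta^2=\bn\cdot\bN$ there for a constant vector $\bn$. The scalar product of
$\bn$ with \eqref{eq:rho} for $\bN^1$ shows that $\xi=\bn\cdot\bN^1/\Theta^2$
solves \eqref{eq:xi} on $F$. It is the only solution there, as
$\kappa^1\kappa^2\ne1$. The same argument applies to $-\xi$ on $F'$. Write
\[
\bN^1(o)=c_1\bN(w_1)+c_2\bN(w_2),\qquad \bN^2(o)=c_3\bN(w_3)+c_4\bN(w_4),
\]
where all $c_i\neq0$. The two values of $\xi(o)$ agree only if
\[
c_1\rho^2_{ow_1}+c_2\rho^2_{ow_2}+c_3\rho^1_{ow_3}+c_4\rho^1_{ow_4}=0 .
\]
In extending $\bx^2$ from $F'$, reach $w_1$ first and $w_2$ next. At the second
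step $\rho^2_{ow_2}$ is the free parameter of Lemma~\ref{lem:ext}, and all other
quantities in this equation are already fixed. We choose it so that the equation
fails.
\end{proof}

\section{Conclusion and remarks}

Discrete W--congruences fall into two classes. The unbranched ones are the
quadrilateral lattices in the Pl\"ucker quadric studied in \cite{Dol,Sch}. The
branched ones exist over every asymptotic lattice and determine their two
tangent lattices uniquely. One invariant, the multiplier, accounts for the
failure of planarity, for the monodromy of $\Theta$ and for the loss of the free
constant in the permutability theorem.

Theorem~\ref{th:generic} shows how much of the original theorem survives with no
genericity assumption on the transform. Over almost every lattice, every
W--congruence is planar outside a set of faces of density zero. We have
determined the order of growth of this set but not the best constant. We have
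also not described which sets of branch faces occur over one fixed generic
lattice.

\end{document}
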